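\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A sharp comparison of knot signatures and natural slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
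We show that twice the signature of a hyperbolic knot and its natural slope differ by at most an explicit constant times the volume divided by the square root of the injectivity radius. Davies, Juh\'asz, Lackenby and Toma\v{s}ev proved such a bound with the cube in place of the square root. Our dependence on the volume and the injectivity radius is optimal, and our estimate extends to the whole Levine--Tristram signature function. We also prove that the constant in their inequality can be taken to be $42$, and that their conjectured value $0.3$ is valid when the injectivity radius is at most $0.012$. The proofs apply the Selberg trace formula to long Dehn fillings of the knot.
\end{abstract}

\maketitle

\section{Introduction}

The signature $\sigma(K)$ of a knot $K$ in $S^3$ is computed from a Seifert matrix, and constrains the surfaces that $K$ bounds in the 4-ball. Davies, Juh\'asz, Lackenby and Toma\v{s}ev \cite{DJLT} discovered that, when $K$ is hyperbolic, it can also be estimated from the shape of the cusp. Writing $\mu,\lambda\in\CC$ for the translations given by the meridian and the longitude, they defined the \emph{natural slope} to be $\slope(K)=\Re(\lambda/\mu)$, and proved that
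\begin{equation}\label{eqn:DJLT}
|2\sigma(K)-\slope(K)|\le c_1\vol(K)\inj(K)^{-3}
\end{equation}
for a universal constant $c_1$. Here $\vol(K)$ is the volume of $S^3\setminus K$, and $\inj(K)$ is the infimum of its injectivity radius outside the maximal cusp. They showed that the factor involving $\inj(K)$ cannot be omitted, and conjectured from experiments that one can take $c_1=0.3$. The value given by their proof exceeds $10^{11}$. We know of no later improvement of \eqref{eqn:DJLT}.

In this paper, we find the correct order of the error, and do so for all Levine--Tristram signatures. For $t\in(0,1)$, let $\sigma_K(t)$ be the signature of $(1-e^{2\pi it})V+(1-e^{-2\pi it})V^T$, where $V$ is a Seifert matrix of $K$. At roots of the Alexander polynomial we take, as usual, the mean of the two one-sided limits. Thus $\sigma_K(1/2)=\sigma(K)$, which is $-2$ for the right-handed trefoil. Set
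\[
D_K(t)=\sigma_K(t)-2t(1-t)\slope(K),
\]
so that $2D_K(1/2)=2\sigma(K)-\slope(K)$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every hyperbolic knot $K$ and every $t\in(0,1)$,
\[
|D_K(t)|\le 22000\,\vol(K)\inj(K)^{-1/2}.
\]
In particular, $|2\sigma(K)-\slope(K)|\le 44000\,\vol(K)\inj(K)^{-1/2}$.
\end{theorem}

In Section~\ref{sec:twisted}, we show that this is best possible up to the constant.

\begin{theorem}\label{thm:sharp}
There is a constant $c>0$ with the following property. For each sufficiently large integer $N$, there is a sequence of hyperbolic knots $K_n$ with $cN\le\vol(K_n)\le N/c$ and $\inj(K_n)\to0$ such that, for every $t\in(0,1)$,
\[
\liminf_{n\to\infty}\frac{|D_{K_n}(t)|}{\vol(K_n)\inj(K_n)^{-1/2}}\ge c\,t(1-t).
\]
\end{theorem}

So no power of $1/\inj(K)$ below $1/2$ will do, whatever the dependence on the volume. With the power $1/2$, the dependence on the volume cannot be sublinear.

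When the injectivity radius is not small, the next estimate is numerically better.

\begin{theorem}\label{thm:thick}
For every hyperbolic knot $K$ and every $t\in(0,1)$, we have $|D_K(t)|\le21\vol(K)\inj(K)^{-3}$. In particular, \eqref{eqn:DJLT} holds with $c_1=42$.
\end{theorem}

The injectivity radius can be removed altogether at the price of a correction for each short geodesic. Throughout, \emph{geodesic} means unoriented primitive closed geodesic.

\begin{definition}\label{def:Theta}
For a geodesic $\gamma$ of complex length $\cl(\gamma)=\ell+i\theta$ and for $\alpha\in\RR$, let
\[
\Theta(\gamma,\alpha)=-\frac4\pi\sum_{m\ge1}\frac{\sin^2(\pi m\alpha)}{m}\cdot\frac{\sin m\theta}{\cosh m\ell-\cos m\theta}.
\]
Here $\theta>0$ corresponds to a right-handed screw motion.
\end{definition}

This is even and $1$-periodic in $\alpha$, and vanishes for $\alpha\in\ZZ$. We will see that it is, up to normalisation, the argument of a Jacobi theta function.

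\begin{theorem}\label{thm:refined}
For every hyperbolic knot $K$ and every $t\in(0,1)$,
\[
\Bigl|D_K(t)-\sum_{\ell(\gamma)<1/12}\Theta\bigl(\gamma,t\lk(\gamma,K)\bigr)\Bigr|\le 80000\,\vol(K).
\]
Moreover, the sum has absolute value at most $27\vol(K)\inj(K)^{-1/2}$.
\end{theorem}

The closest earlier result is \cite[Theorem~1.3]{DJLT}. It treats $t=1/2$, with an unspecified constant and with correction terms defined through signatures of torus knots. Estimating those terms should give another route to the exponent $1/2$ for $t=1/2$, again with an unspecified constant, but this is not pursued in \cite{DJLT}.

Theorems~\ref{thm:thick} and~\ref{thm:refined} give $2|D_K(t)|\le E(K)$, where
\[
E(K)=\vol(K)\min\bigl\{42\inj(K)^{-3},\ 160000+54\inj(K)^{-1/2}\bigr\}.
\]
Since $160000x^3+54x^{5/2}<0.3$ for $0<x\le0.012$, we obtain part of the conjecture mentioned above. We do not prove it for larger injectivity radius.

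\begin{corollary}
If $\inj(K)\le0.012$, then \eqref{eqn:DJLT} holds with $c_1=0.3$.
\end{corollary}

\subsection{An application to Dehn surgery}
By \cite[Lemma~1.4]{DJLT}, an exceptional slope $q/p$ with $p\neq0$ lies within $6/|p|$ of $-\slope(K)$. This gives the following explicit criterion.

\begin{corollary}
If $K$ is hyperbolic and $|q/p+2\sigma(K)|>6/|p|+E(K)$, then $q/p$ surgery on $K$ is hyperbolic.
\end{corollary}

\subsection{Applications to 4-ball genus and the signature function}
The topological 4-ball genus is at least $|\sigma(K)|/2$. Also, the slope cancels from $D_K(t)-4t(1-t)D_K(1/2)$. We deduce a genus bound, and that the signature function of a hyperbolic knot stays close to a parabola.

\begin{corollary}
For every hyperbolic knot $K$ and every $t\in(0,1)$,
\[
g_4^{\mathrm{top}}(K)\ge\tfrac14\bigl(|\slope(K)|-E(K)\bigr)
\quad\text{and}\quad
|\sigma_K(t)-4t(1-t)\sigma(K)|\le E(K).
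\]
\end{corollary}

\subsection{Methodology}
The proof of \eqref{eqn:DJLT} constructs a spanning surface from a triangulation. Our argument is spectral. By a formula of Casson and Gordon, $\sigma_K(t)$ is determined by a difference of eta invariants of a large integer surgery on $K$. Millson \cite{Millson} and Moscovici--Stanton \cite{MS} expressed eta invariants through closed geodesics, and the natural slope turns out to come from the core of the surgery. Eta invariants of long Dehn fillings were studied by Meyerhoff and Neumann \cite{MN}.

The idea of bounding eta invariants by the trace formula, using test functions supported below the systole, is due to Lin and Lipnowski \cite{LL2}. The systole of our surgeries tends to zero, so we need an estimate that is uniform in the lengths of the short geodesics. This is Theorem~\ref{thm:eta}. It has two main ingredients. In Section~\ref{sec:geodesics}, we treat all multiples of a short geodesic together, using theta functions. This leaves an error that can grow like the radius of the tube about the geodesic. In Section~\ref{sec:eigenvalues}, we show that the tube produces enough eigenvalues to cancel that error. The proofs of Theorems~\ref{thm:main}, \ref{thm:thick} and~\ref{thm:refined} are completed in Section~\ref{sec:proofs}.

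\section{Short geodesics and theta functions}\label{sec:geodesics}

Let $\gamma$ be a geodesic in a closed oriented hyperbolic 3-manifold or in a hyperbolic knot complement, with $\cl(\gamma)=\ell+i\theta$. The lattice $\Lambda=\ZZ\cl(\gamma)+2\pi i\ZZ$ has covolume $2\pi\ell$. Let $\delta$ be the length of its shortest non-zero vector, and define
\[
Y=2\pi\ell/\delta^2,\qquad \sinh R=1/(2\delta).
\]
We add a subscript $\gamma$ to these quantities when necessary. Hermite's bound for planar lattices says that $Y\ge\sqrt3/2$. We call $\gamma$ \emph{short} if $\ell\le1/12$. In that case $\delta^2\le0.605$, so the shortest vector is the complex length of a non-trivial power of $\gamma$.

The following is a version of Meyerhoff's tube lemma \cite{Meyerhoff}, with his proof.

\begin{lemma}\label{lem:tubes}
The tubes of radius $R_\gamma$ about the short geodesics $\gamma$ are embedded and disjoint. Hence $\sum_\gamma Y_\gamma$ is at most $8$ times the volume of the manifold.
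\end{lemma}

\begin{proof}
Let $f$ be a covering transformation along a lift of $\gamma$ whose complex length is a shortest vector $\beta$ of $\Lambda$. Put
\[
k=\tfrac12|\tr^2f-4|=2|\sinh(\beta/2)|^2\le\cosh\delta-1\le0.526\,\delta^2<0.319.
\]
Then $\sqrt{1-2k}/k\ge1.14\,\delta^{-2}>1+\frac12\delta^{-2}=\cosh2R$.

Let $f'$, $k'$, $R'$ belong to a different lift of a short geodesic, at complex distance $\rho+i\phi$ from the first. We have $|\tr[f,f']-2|=kk'|\sinh(\rho+i\phi)|^2\le kk'\cosh^2\rho$. J{\o}rgensen's inequality $|\tr^2f-4|+|\tr[f,f']-2|\ge1$, applied in both orders, gives
\[
\cosh^2\rho\ge\frac{\sqrt{1-2k}\sqrt{1-2k'}}{kk'}>\cosh2R\cosh2R'\ge\cosh^2(R+R').
\]
So $\rho>R+R'$. Finally, the tube has volume $\pi\ell\sinh^2R=Y/8$.
\end{proof}

For $z=x+iy$ with $x>0$, we will use the identities
\begin{equation}\label{eqn:identities}
\begin{split}
\frac{\sin y}{\cosh x-\cos y}&=-2\Im\frac1{e^z-1},\\
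\frac{\cos y}{\cosh x-\cos y}&=\frac{e^{-x}}{\sinh x}+2\coth x\,\Re\frac1{e^z-1}.
\end{split}
\end{equation}
The first expression has absolute value at most $1/\sinh x\le1/x$. For $|y|\le\pi$, its absolute value is also at most $|\cot(y/2)|\le2/|y|$.

\begin{lemma}\label{lem:Theta-bound}
For all $\alpha$, we have $|\Theta(\gamma,\alpha)|\le11.1/\delta$.
\end{lemma}

\begin{proof}
Let $X=\delta/(2\ell)$, and let $y_m\in(-\pi,\pi]$ be congruent to $m\theta$ modulo $2\pi$. For $0\le m<m'\le X$, the non-zero vector $(m'-m)\ell+i(y_{m'}-y_m)$ lies in $\Lambda$, so $|y_{m'}-y_m|\ge\sqrt3\delta/2$. As $y_0=0$, this gives $\sum_{1\le m\le X}y_m^{-2}\le\frac83\cdot\frac{\pi^2}6\delta^{-2}$. By the Cauchy--Schwarz inequality and the bound $\sum_{m>X}m^{-2}\le\pi^2/(6X)$,
\[
\frac\pi4|\Theta(\gamma,\alpha)|\le\sum_{1\le m\le X}\frac2{m|y_m|}+\sum_{m>X}\frac1{m^2\ell}
\le\frac{\pi^2}{6}\Bigl(2\sqrt{8/3}+2\Bigr)\frac1\delta<\frac{8.67}\delta.\qedhere
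\]
\end{proof}

Put $\tau=i\cl(\gamma)/2\pi$ and $q=e^{2\pi i\tau}=e^{-\cl(\gamma)}$, and define
\[
\Phi(\gamma,\alpha)=\sum_{m\ge1}\frac{2\cos2\pi m\alpha}{m}\cdot\frac{q^m}{1-q^m}
=-\sum_{k\ge1}\sum_\pm\log\bigl(1-q^ke^{\pm2\pi i\alpha}\bigr).
\]
By \eqref{eqn:identities},
\begin{equation}\label{eqn:Theta-Phi}
\Theta(\gamma,\alpha)=\frac2\pi\Im\bigl(\Phi(\gamma,0)-\Phi(\gamma,\alpha)\bigr).
\end{equation}

The next lemma is the source of the factor $2t(1-t)$.

\begin{lemma}\label{lem:modular}
Suppose that $\cl(\gamma)=-2\pi i/w$, where $\Im w=-y<0$. For $0<\alpha<1$,
\[
\Bigl|\Theta(\gamma,\alpha)-2\alpha(1-\alpha)\Re w+\frac2\pi\arg(iw)\Bigr|\le2+\frac4{e^{2\pi y}-1}.
\]
\end{lemma}

\begin{proof}
The product formula for the odd Jacobi theta function gives
\[
\exp\bigl(\Phi(\gamma,0)-\Phi(\gamma,\alpha)\bigr)=\frac{\pi}{\sin\pi\alpha}\cdot\frac{\vartheta_1(\alpha,\tau)}{\vartheta_1'(0,\tau)}.
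\]
With $\tau'=-1/\tau=-w$, Jacobi's transformation formula reads
\[
\frac{\vartheta_1(\alpha,\tau)}{\vartheta_1'(0,\tau)}=\frac{e^{\pi i\alpha^2\tau'}}{\tau'}\cdot\frac{\vartheta_1(\alpha\tau',\tau')}{\vartheta_1'(0,\tau')}.
\]
Write $Q^x=e^{2\pi i\tau'x}$. Expanding the right-hand side as a product, we obtain
\begin{multline*}
\Phi(\gamma,0)-\Phi(\gamma,\alpha)=\pi i\alpha(1-\alpha)w-\log(iw)-\log(2\sin\pi\alpha)\\
+\sum_{k\ge0}\bigl(\log(1-Q^{k+\alpha})+\log(1-Q^{k+1-\alpha})-2\log(1-Q^{k+1})\bigr).
\end{multline*}
The principal branches are the correct ones, because both sides are holomorphic in $\tau$ and real for imaginary $\tau$. Since $|\arg(1-v)|\le\frac\pi2|v|$ for $|v|<1$, the last sum has imaginary part at most $\frac\pi2\bigl(2+4\sum_{k\ge1}e^{-2\pi yk}\bigr)$ in absolute value. Now use \eqref{eqn:Theta-Phi}.
\end{proof}

We also need the real part of $\Phi$. Let $\gamma$ be short and $\alpha\in\RR$. Fix a shortest vector $\beta\in\Lambda$, so that $\Lambda/\beta=\ZZ+\tau^*\ZZ$ with $\Im\tau^*=Y$. Choose $\zeta\in2\pi i\alpha+\Lambda$ with $|\Re(\zeta/\beta)|\le1/2$ and $|\Im(\zeta/\beta)|\le Y/2$. Define
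\begin{equation}\label{eqn:width}
\nu=\max\{1,|\zeta|/\ell\},\qquad\sinh r_0=\nu,\qquad W=\max\{0,R-r_0\}.
\end{equation}
We will see in Section~\ref{sec:eigenvalues} that $W$ is the width of a part of the tube on which a certain Fourier mode oscillates slowly.

\begin{lemma}\label{lem:real-part}
The quantity $\mathcal E=\Re\Phi(\gamma,\alpha)-\log|1-e^{-\ell+2\pi i\alpha}|$ satisfies
\[
\mathcal E\le W+\frac\pi6Y+2.4.
\]
\end{lemma}

\begin{proof}
We may assume that $\alpha\notin\ZZ$, by continuity. With $u=e^{2\pi iz}$ and $B_2(x)=x^2-x+1/6$, the N\'eron function of $\CC/(\ZZ+\tau\ZZ)$ is
\[
\mathcal G(z,\tau)=\pi B_2\Bigl(\frac{\Im z}{\Im\tau}\Bigr)\Im\tau-\log|1-u|-\sum_{k\ge1}\log\bigl|(1-q^ku)(1-q^k/u)\bigr|.
\]
It is even and periodic in $z$, and is unchanged when the lattice and the point are multiplied by the same non-zero complex number \cite[\S VI.3]{Silverman}. Since $\Im\tau=\ell/2\pi$ and $|1-e^{-\ell+2\pi i\alpha}|^2=4e^{-\ell}(\sinh^2(\ell/2)+\sin^2\pi\alpha)$, we have
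\begin{equation}\label{eqn:E-Green}
\mathcal E=\mathcal G(\alpha,\tau)+\frac{5\ell}{12}-\frac12\log\Bigl(1+\frac{\sinh^2(\ell/2)}{\sin^2\pi\alpha}\Bigr).
\end{equation}

Now $\mathcal G(\alpha,\tau)=\mathcal G(z,\tau^*)$, where $z=\pm\zeta/\beta$ is chosen with $\Im z\ge0$. In the formula for $\mathcal G(z,\tau^*)$, the first term is at most $\pi Y/6$. The series contributes at most $-\sum_{j\ge1}\log(1-e^{-\pi Yj})\le0.08$. If $\Im z\le1/4$, then $|1-u|=2e^{-\pi\Im z}|\sin\pi z|\ge4e^{-\pi/4}|z|\ge1.8|z|$. Otherwise, $|1-u|\ge1-e^{-\pi/2}\ge e^{-0.24}$. Hence
\[
\mathcal G(\alpha,\tau)\le\frac\pi6Y+0.08+\max\Bigl\{0.24,\ \log\frac{\delta}{1.8|\zeta|}\Bigr\}.
\]
If $|\zeta|<\ell$, then $\zeta$ is imaginary, since $\Re\zeta\in\ell\ZZ$. In that case $|\sin\pi\alpha|\le|\zeta|/2$, and the last term of \eqref{eqn:E-Green} is at most $-\log(\ell/|\zeta|)$. So, in all cases,
\[
\mathcal E\le\frac\pi6Y+0.115+\max\Bigl\{0.24,\ \log\frac\delta{1.8\,\ell\nu}\Bigr\}.
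\]
Finally, $\delta/\ell=(4\pi/Y)\sinh R$ and $\sinh R/\nu\le\frac{1+\sqrt2}2e^{R-r_0}$. As $Y\ge\sqrt3/2$, the logarithm is at most $W+2.28$.
\end{proof}

\section{The eta invariant}\label{sec:eta}

Let $M$ be a closed oriented hyperbolic 3-manifold, and let $\chi\colon\pi_1(M)\to U(1)$ be a character. Let $s_j$ be the eigenvalues, with multiplicity, of $*d$ on coexact 1-forms with values in the associated flat line bundle. They are real and non-zero. The \emph{eta invariant} $\eta(M,\chi)$ is the value at $z=0$ of the continuation of $\eta(z)=\sum_j\sgn(s_j)|s_j|^{-z}$, which converges for $\Re z>3$; see \cite{APS}.

For a geodesic $\gamma$, write $\chi(\gamma)=e^{2\pi i\alpha}$, using either orientation. Let $b_0$ and $b_1$ be the twisted Betti numbers. We use the following form of the Selberg trace formula.

\begin{theorem}\label{thm:trace}
There is a universal sign $\varepsilon$ such that, for every entire function $f$ of exponential type that is $O(|s|^{-4})$ on $\RR$,
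\begin{multline*}
\sum_jf(s_j)+(b_1-b_0)f(0)=\frac{\vol(M)}{2\pi^2}\int_\RR f(s)(1+s^2)\,ds\\
+\frac1\pi\sum_\gamma\sum_{m\ge1}\frac{\ell\cos2\pi m\alpha}{\cosh m\ell-\cos m\theta}\int_\RR f(s)\cos(m\theta-\varepsilon m\ell s)\,ds.
\end{multline*}
\end{theorem}

For trivial $\chi$, the even and odd parts of this formula are given in \cite{LL1} and \cite[\S3]{LL2}, where the sums run over conjugacy classes and so count each geodesic twice. A unitary twist multiplies the term of each conjugacy class by the value of $\chi$; see \cite{Wallach} and \cite[\S3]{LL3}. The formula is usually stated for Fourier transforms of smooth compactly supported functions. To pass to our class, multiply $f$ by $\hat\phi(\epsilon s)$, where $\phi$ is a bump function of integral one, and let $\epsilon\to0$ using Weyl's law. We will not need to know the sign $\varepsilon$.

Our test functions are the extremal functions of Holt and Vaaler \cite{HV} for the weight $s^2$. We include a construction, by their Laplace transform method.

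\begin{lemma}\label{lem:test}
For each $L>0$, there are an even function $h$ and an odd function $g$ on $\RR$ with the following properties.
\begin{enumerate}
\item We have $|g|\le h=O(|s|^{-4})$ and $h(0)=1$. Both $h$ and $\sgn-g$ extend to entire functions of exponential type at most $L$.
\item We have $\int h=12\pi/(5L)$ and $\int s^2h=24\pi/L^3$.
\item The functions
\[
H(x)=\frac1{2\pi}\int h(s)\cos sx\,ds,\qquad G(x)=1-\frac x2\int g(s)\sin sx\,ds
\]
vanish for $x\ge L$. Moreover, $H(0)=6/(5L)$, and
\[
0\le1-H(x)/H(0)\le\min\{1,5x^2/L^2\},\qquad|1-G(x)|\le12x^2/L^2.
\]
\item For $p=h\pm g$, let $n(y)$ be the number of components of the set $\{s\ne0:p(s)>y\}$. Then $\int_0^\infty n(y)\,dy\le3.43$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider
\[
J(z)=\frac34\int_{-1}^1(1-v^2)e^{ivz}\,dv=\frac{3(\sin z-z\cos z)}{z^3}=\prod_{n\ge1}\Bigl(1-\frac{z^2}{z_n^2}\Bigr),
\]
where $0<z_1<z_2<\cdots$ are the positive zeros of the Bessel function of order $3/2$. Each $(1-z^2/z_n^2)^{-1}$ is the moment generating function of a two-sided exponential distribution. Summing independent variables, two for each $n$, gives a symmetric random variable $X$ with $\mathbb Ee^{zX}=J(z)^{-2}$ for $|\Re z|<z_1$.

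Put $\varphi(z)=\mathbb Ee^{-z|X|}$, for $\Re z>-z_1$. In the strip $|\Re z|<z_1$, we have $\varphi(z)+\varphi(-z)=2J(z)^{-2}$. So $1-J^2\varphi$ is odd there, and extends to an odd entire function. This has exponential type at most $2$, because $|\varphi|\le1$ when $\Re z\ge0$. Define
\[
h(s)=J(Ls/2)^2,\qquad g(s)=\sgn(s)h(s)\varphi(L|s|/2).
\]
Then (1) holds. Plancherel's theorem gives $\int J^2=6\pi/5$, $\int z^2J^2=3\pi$ and $\int J'^2=6\pi/35$, which proves (2).

The function $H$ is the convolution square of a non-negative function supported in $[-L/2,L/2]$. Integration by parts gives $G(x)=\frac12\int(\sgn-g)'(s)\cos sx\,ds$, which vanishes for $x\ge L$ by the Paley--Wiener theorem. The inequalities in (3) follow from (2), since $H(0)-H(x)\le\frac{x^2}{4\pi}\int s^2h$ and
\[
|1-G(x)|\le\frac{x^2}2\int|s|h\le\frac{x^2}2\Bigl(\int h\int s^2h\Bigr)^{1/2}.
\]

For (4), we may rescale so that $L=2$. The integral is half the sum of the total variations of the two functions that equal $h(1\pm\varphi)$ for $s>0$ and vanish for $s\le0$. Their jumps at $0$ add up to $2$. On $[0,\infty)$, the function $\varphi$ is decreasing with values in $[0,1]$, and $h\le1$. So the integral is at most
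\[
1+\int_0^\infty\bigl(|h'|+h|\varphi'|\bigr)\le2+\|J\|_2\|J'\|_2<3.43.\qedhere
\]
\end{proof}

The next lemma is a variant of the formula for $\eta$ in \cite[\S4]{LL2}.

\begin{lemma}\label{lem:eta-formula}
We have
\[
\eta(M,\chi)=\sum_jg(s_j)+\frac{2\varepsilon}\pi\sum_\gamma\sum_{m\ge1}\frac{G(m\ell)\cos2\pi m\alpha}{m}\cdot\frac{\sin m\theta}{\cosh m\ell-\cos m\theta}.
\]
\end{lemma}

\begin{proof}
For $u>0$, let $A(u)=\sum_jg(us_j)$. The odd function $f(s)=g(us)-g(s)$ is admissible in Theorem~\ref{thm:trace}, and
\[
\int f(s)\sin sx\,ds=\frac2x\bigl(G(x)-G(x/u)\bigr).
\]
If $uL$ is less than the systole of $M$, then every $G(m\ell/u)$ vanishes. So, for all small $u$, the trace formula says that $A(u)$ equals the right-hand side of the lemma. Call this value $A_0$. For $3<\Re z<4$,
\[
\int_0^\infty A(u)u^{z-1}\,du=\eta(z)\int_0^\infty g(u)u^{z-1}\,du.
\]
Both $A$ and $g$ are $O(u^{-4})$ at infinity, and $g(u)=1+O(u)$ as $u\to0^+$. Hence both integrals continue meromorphically to $-1<\Re z<4$, with simple poles at $0$ of residues $A_0$ and $1$. Therefore $\eta(0)=A_0$.
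\end{proof}

\section{Eigenvalues produced by tubes}\label{sec:eigenvalues}

We keep the notation of Section~\ref{sec:eta}. For a short geodesic $\gamma$ with $\chi(\gamma)=e^{2\pi i\alpha}$, let $W_\gamma$ be given by \eqref{eqn:width}.

\begin{proposition}\label{prop:count}
Let $\mathcal S$ be a set of short geodesics in $M$, and let $[a,b]$ be an interval not containing $0$. Then
\[
\#\{j:s_j\in[a,b]\}\ge\sum_{\gamma\in\mathcal S}\Bigl(\frac{(b-a)W_\gamma}\pi-3.34\Bigr).
\]
\end{proposition}

\begin{proof}
Suppose that $0<a<b$. The case of a negative interval follows in the same way, on changing the signs of $s$, $\phi$ and $\xi_1$ in \eqref{eqn:phase} below.

Fix $\gamma\in\mathcal S$. On the universal cover of its tube, use positively oriented coordinates $(r,\vartheta,x)$ in which the metric is $dr^2+\sinh^2r\,d\vartheta^2+\cosh^2r\,dx^2$, and $\gamma$ acts by adding $(0,\theta,\ell)$. Since $\zeta\in2\pi i\alpha+\Lambda$, we can write $\zeta=\ell(-k+i\kappa)$, where $k\in\ZZ$, $\kappa\in\RR$ and $k\theta+\kappa\ell\equiv2\pi\alpha$ modulo $2\pi$. So, for any functions $u$, $v$, $w$ of $r$,
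\[
\omega=e^{i(k\vartheta+\kappa x)}\bigl(u\sqrt{\tanh r}\,d\vartheta+v\sqrt{\coth r}\,dx+iw\,dr\bigr)
\]
is a $\chi$-twisted 1-form on the tube minus its core. Put $\xi_1=k/\sinh r$ and $\xi_2=\kappa/\cosh r$, and note that $\xi_1^2+\xi_2^2\le\nu^2/\sinh^2r$. For $s\ne0$, the equation $*d\omega=s\omega$ is equivalent to $sw\sqrt{\sinh r\cosh r}=\xi_1v-\xi_2u$, together with the real system
\begin{align*}
u'&=sv-\frac u{\sinh2r}-\frac{\xi_1}s(\xi_1v-\xi_2u),\\
v'&=-su+\frac v{\sinh2r}-\frac{\xi_2}s(\xi_1v-\xi_2u).
\end{align*}
For a non-zero real solution, write $(u,v)=\varrho(\sin\phi,\cos\phi)$. Then
\begin{equation}\label{eqn:phase}
\phi'=s-\frac{\sin2\phi}{\sinh2r}-\frac1s(\xi_1\cos\phi-\xi_2\sin\phi)^2.
\end{equation}

Let $r_1=r_0+\frac12\max\{0,\log(1/b)\}$. Then $(b-a)(r_1-r_0)\le1/(2e)$. If $r_1\ge R$, the term of $\gamma$ in the proposition is negative, and we discard it. Otherwise, let $\phi_s$ be the solution of \eqref{eqn:phase} on $[r_1,R]$ with $\phi_s(r_1)=0$. We have $\sinh^2r_1\ge\nu^2/b$ and $\sinh r_1\ge1$, and hence
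\[
\int_{r_1}^\infty\frac{2\,dr}{\sinh2r}=\log\coth r_1\le\log\sqrt2,\qquad
\frac{\nu^2}b\int_{r_1}^\infty\frac{dr}{\sinh^2r}\le\frac{\nu^2}{2b\sinh^2r_1}\le\frac12.
\]
The last term of \eqref{eqn:phase} is non-positive, so we may drop it when bounding $\phi_a$ from above. It follows that
\[
\phi_b(R)-\phi_a(R)\ge(b-a)(R-r_1)-\log\sqrt2-\tfrac12\ge(b-a)W_\gamma-1.04.
\]
By the intermediate value theorem, there are at least $(b-a)W_\gamma/\pi-1.34$ distinct values $s\in[a,b]$ with $\phi_s(R)\in\pi\ZZ$. Each gives a solution $\omega_s$ of $*d\omega=s\omega$ on the shell $r_1\le r\le R$, with $u=0$ on both boundary tori.

On these tori, every $\omega_s$ restricts to a multiple of $dx$. So Stokes' theorem shows that the $\omega_s$ are orthogonal in $L^2$ of the shell. In their span, impose the two linear conditions $v(r_1)=v(R)=0$. The resulting forms have zero tangential component on the boundary of the shell. Their extensions by zero therefore lie in the domain of the self-adjoint operator $*d$ on twisted $L^2$ 1-forms on $M$, and they satisfy
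\begin{equation}\label{eqn:quasimode}
\Bigl\|\Bigl(*d-\frac{a+b}2\Bigr)\omega\Bigr\|\le\frac{b-a}2\|\omega\|.
\end{equation}
The shells are disjoint by Lemma~\ref{lem:tubes}. So \eqref{eqn:quasimode} holds on the direct sum of these spaces over all $\gamma$, whose dimension is at least the right-hand side of the proposition. By \eqref{eqn:quasimode}, the spectral projection of $*d$ for $[a,b]$ is injective on this sum. The non-zero spectrum of $*d$ consists of the $s_j$, so the result follows.
\end{proof}

\section{A uniform estimate for the eta invariant}

Define
\[
P(L)=\frac{12}{\pi L^3}+\frac6{5\pi L},\qquad e(L,Y)=\frac{22}{L^2}+\frac{18+1.26\,Y}L+12.
\]

\begin{theorem}\label{thm:eta}
Let $M$ be a closed oriented hyperbolic 3-manifold with a unitary character $\chi$. Let $L>0$, and suppose that the set $\mathcal S$ of geodesics of length less than $L$ consists of short geodesics. Then
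\[
\Bigl|\eta(M,\chi)+\frac{2\varepsilon}\pi\sum_{\gamma\in\mathcal S}\Im\Phi(\gamma,\alpha_\gamma)\Bigr|\le P(L)\vol(M)+1+\sum_{\gamma\in\mathcal S}e(L,Y_\gamma).
\]
\end{theorem}

\begin{proof}
We estimate the two terms in Lemma~\ref{lem:eta-formula}. We will use twice that $\ell\sum_{m\ge1}F(m\ell)\le\int_0^\infty F$ when $F$ is non-negative and non-increasing.

Only the geodesics in $\mathcal S$ contribute to the geodesic sum. If $G$ is replaced by $1$, the term of $\gamma$ becomes $-\frac{2\varepsilon}\pi\Im\Phi(\gamma,\alpha)$, by \eqref{eqn:identities}. The function $|1-G(x)|/x^2$ is at most $12/L^2$ for $x<L$, and equals $x^{-2}$ for $x\ge L$. So the error made in this replacement is at most
\begin{equation}\label{eqn:odd-error}
\frac2\pi\,\ell\sum_{m\ge1}\frac{|1-G(m\ell)|}{(m\ell)^2}\le\frac{26}{\pi L}.
\end{equation}

We now bound the spectral sum. Choose the sign in $p=h\pm g$ so that
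\begin{equation}\label{eqn:h-p}
\Bigl|\sum_jg(s_j)\Bigr|=\sum_jh(s_j)-\sum_jp(s_j).
\end{equation}
Since $b_1-b_0\ge-1$, Theorem~\ref{thm:trace} and Lemma~\ref{lem:test} give
\[
\sum_jh(s_j)\le P(L)\vol(M)+1+2H(0)\sum_{\gamma\in\mathcal S}T_\gamma,
\]
where
\[
T_\gamma=\ell\sum_{m\ge1}\cos(2\pi m\alpha)\,\frac{H(m\ell)}{H(0)}\cdot\frac{\cos m\theta}{\cosh m\ell-\cos m\theta}.
\]
On the other hand, the quantity $\mathcal E$ of Lemma~\ref{lem:real-part} is
\[
\mathcal E=\ell\sum_{m\ge1}\cos(2\pi m\alpha)\,\frac1{m\ell}\Bigl(e^{-m\ell}+2\Re\frac1{e^{m\cl(\gamma)}-1}\Bigr).
\]
Write $x+iy=m\cl(\gamma)$. By \eqref{eqn:identities}, the coefficients of $\ell\cos2\pi m\alpha$ in these two series differ by
\[
\Bigl(\frac{H(x)}{H(0)}-1\Bigr)\frac{\cos y}{\cosh x-\cos y}+e^{-x}\Bigl(\frac1{\sinh x}-\frac1x\Bigr)+2\Bigl(\coth x-\frac1x\Bigr)\Re\frac1{e^{x+iy}-1}.
\]
We have $0\le1/x-1/\sinh x\le x/6$ and $0\le\coth x-1/x\le x/3$. So, by Lemma~\ref{lem:test}(3), this difference has absolute value at most
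\[
2\min\{5L^{-2},x^{-2}\}+\frac56\cdot\frac x{e^x-1}.
\]
This function is non-increasing, with integral $4\sqrt5/L+5\pi^2/36$. Hence, by Lemma~\ref{lem:real-part},
\begin{equation}\label{eqn:even}
T_\gamma\le W_\gamma+\frac\pi6Y_\gamma+3.78+\frac{8.95}L.
\end{equation}

It remains to cancel $W_\gamma$. As $p\ge0$, we have $\sum_jp(s_j)=\int_0^\infty\#\{j:p(s_j)>y\}\,dy$. For $y>0$, the set $\{s\ne0:p(s)>y\}$ is a union of $n(y)$ open intervals. Exhaust each of these by closed intervals and apply Proposition~\ref{prop:count}. Integrating in $y$, and using Lemma~\ref{lem:test}(4) and $\int p=\int h=2\pi H(0)$, we find that
\begin{equation}\label{eqn:lower}
\sum_jp(s_j)\ge\sum_{\gamma\in\mathcal S}\bigl(2H(0)W_\gamma-3.34\cdot3.43\bigr).
\end{equation}
When \eqref{eqn:even} and \eqref{eqn:lower} are inserted in \eqref{eqn:h-p}, the terms $2H(0)W_\gamma$ cancel. Adding \eqref{eqn:odd-error}, the total error due to $\gamma$ is at most
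\[
\frac{26}{\pi L}+\frac{12}{5L}\Bigl(\frac\pi6Y_\gamma+3.78+\frac{8.95}L\Bigr)+11.5\le e(L,Y_\gamma).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:thick} and~\ref{thm:refined}}\label{sec:proofs}

We first recall the form of the hyperbolic Dehn surgery theorem that we need \cite{Thurston,NZ,BP}. Take a finite-volume oriented hyperbolic 3-manifold. On some of its cusps, choose bases $(\mu,\lambda)$, oriented like the meridian and longitude of a knot, and fill each of these cusps along $n\mu+\lambda$. For large $n$, the following hold.
\begin{enumerate}[(i)]
\item The filled manifold is hyperbolic. Its volume tends to the original volume from below.
\item The core of each filling is a geodesic, freely homotopic to $\mu^{\pm1}$, of complex length $-2\pi i/(n+z_n)$. Here $z_n$ tends to the ratio of translations $\lambda/\mu$, normalised to have negative imaginary part.
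\item Suppose that $L$ is not the length of a geodesic in the original manifold. Apart from the cores, the geodesics of length less than $L$ correspond bijectively to those of the original manifold. They are freely homotopic to them, and their complex lengths converge.
\end{enumerate}
The sign in (ii) comes from the fact that the new solid torus has meridian $n\mu+\lambda$ and longitude $-\mu$, and this pair is oriented like $(\mu,\lambda)$.

The link with signatures is the formula of Casson and Gordon \cite[Lemma~3.1]{CG}, read through the Atiyah--Patodi--Singer theorem \cite[II, Theorem~2.4]{APS}; see also \cite[\S4]{Toffoli}. Let $M_n$ be the result of $n$-surgery on $K$, where $n>0$ is prime. Let $t\in(0,1)\cap\frac1n\ZZ$, and let $\chi$ send the meridian to $e^{2\pi it}$. Then, with a universal sign,
\begin{equation}\label{eqn:CG}
\pm\bigl(\eta(M_n,\chi)-\eta(M_n,1)\bigr)=\sigma_K(t)-1+2t(1-t)n.
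\end{equation}

Let $A_K$ be the area of the maximal cusp torus of $K$, let $\delta_K$ be the length of its shortest essential curve, and put $Y_K=A_K/\delta_K^2$. We use the following standard bounds, which are recorded in \cite[\S\S2--4]{DJLT}:
\[
1\le\delta_K\le|\mu|\le6,\quad3.35\le A_K\le2\vol(K),\quad\vol(K)>2.02,\quad\inj(K)\le1.82.
\]
Also, $2\inj(K)\le\delta_K$. Every geodesic has length at least $2\inj(K)$, since it cannot lie inside the cusp.

\begin{proposition}\label{prop:knots}
Let $K$ be a hyperbolic knot, and let $L>0$. Suppose that every member of the set $\mathcal S$ of geodesics of length less than $L$ has length less than $1/12$. Then $Y_K+\sum_{\mathcal S}Y_\gamma\le8\vol(K)$, and, for every $t\in(0,1)$,
\[
\Bigl|D_K(t)-\sum_{\mathcal S}\Theta\bigl(\gamma,t\lk(\gamma,K)\bigr)\Bigr|\le2P(L)\vol(K)+10+2e(L,Y_K)+2\sum_{\mathcal S}e(L,Y_\gamma).
\]
\end{proposition}

\begin{proof}
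By approximating $L$ from below, we may assume that it is not the length of a geodesic. Every term other than $\sigma_K(t)$ is continuous in $t$. So we may also assume that $e^{2\pi it}$ is not a root of the Alexander polynomial, and hence that $\sigma_K$ is constant near $t$.

Let $n\to\infty$ through the primes, and choose $t_n\in\frac1n\ZZ$ tending to $t$. Let $\chi_n$ be the corresponding character of $\pi_1(M_n)$. For large $n$, the set $\mathcal S_n$ of geodesics in $M_n$ of length less than $L$ consists of the core $\gamma_n$ and of geodesics converging to those in $\mathcal S$. All of them are short. On the core, $\alpha=\pm t_n$, and on the others, $\alpha=\pm t_n\lk(\gamma,K)$. The lattice of $\gamma_n$ is similar to $\ZZ+z_n\ZZ$, so $Y_{\gamma_n}\to Y_K$. The first assertion now follows from Lemma~\ref{lem:tubes}.

Apply Theorem~\ref{thm:eta} to $\chi_n$ and to the trivial character, and subtract. By \eqref{eqn:Theta-Phi} and \eqref{eqn:CG}, there is a sign $\varepsilon'$, independent of $n$, such that
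\begin{multline}\label{eqn:filled}
\Bigl|\sigma_K(t)-1+2t_n(1-t_n)n-\varepsilon'\sum_{\mathcal S_n}\Theta(\gamma,\alpha_\gamma)\Bigr|\\
\le2P(L)\vol(K)+2+2\sum_{\mathcal S_n}e(L,Y_\gamma).
\end{multline}
We evaluate the term of the core by Lemma~\ref{lem:modular}, with $w=n+z_n$. We have $\Re z_n\to\slope(K)$ and $\arg(iw)\to\pi/2$. Also, $-\Im w\to A_K/|\mu|^2\ge3.35/36$, so the error in that lemma is eventually less than $7.1$. Thus, for large $n$,
\[
\bigl|\Theta(\gamma_n,t_n)-2t_n(1-t_n)n-2t(1-t)\slope(K)+1\bigr|\le8.
\]
The other terms of the sum converge, and so does the right-hand side of \eqref{eqn:filled}. This forces $\varepsilon'=1$, since the left-hand side would otherwise tend to infinity. The terms that are linear in $n$ therefore cancel, and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
Write $\iota=\inj(K)$ and $V=\vol(K)$. Take $L=2\iota$ in Proposition~\ref{prop:knots}, so that $\mathcal S$ is empty. Since $Y_K\le V/(2\iota^2)$, we obtain
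\[
|D_K(t)|\le\bigl(1.585\,\iota^{-3}+0.382\,\iota^{-1}\bigr)V+11\iota^{-2}+18\iota^{-1}+34.
\]
As $\iota\le1.82$, the first term is at most $2.86\,V\iota^{-3}$. The knot complement contains an embedded ball of radius $\iota$, so $V\ge\frac43\pi\iota^3$. Together with $V>2.02$, this gives
\[
\iota\le0.389\,V,\qquad\iota^2\le0.305\,V,\qquad\iota^3\le0.239\,V.
\]
So the remaining terms add up to at most $17.9\,V\iota^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Take $L=1/12$ in Proposition~\ref{prop:knots}. We have $P(L)<6606$, and $e(L,Y)=3396+15.12\,Y\le3940\,Y$ for $Y\ge\sqrt3/2$. So the right-hand side is at most
\[
(2\cdot6606+16\cdot3940)\vol(K)+10<80000\vol(K).
\]
For the second assertion, $\ell\ge2\inj(K)$ and $Y\ge\sqrt3/2$ imply that
\[
\frac1\delta=\sqrt{\frac Y{2\pi\ell}}\le\frac Y{\sqrt{2\sqrt3\,\pi\inj(K)}}\le\frac{Y}{3.29\sqrt{\inj(K)}}.
\]
Now sum the bound of Lemma~\ref{lem:Theta-bound}, using $\sum Y_\gamma\le8\vol(K)$ and $8\cdot11.1/3.29<27$.
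\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\inj(K)\le1/16$, Theorem~\ref{thm:refined} gives the result with the constant $80000/4+27$. If $\inj(K)\ge1/16$, Theorem~\ref{thm:thick} gives it with the constant $21\cdot16^{5/2}=21504$.
\end{proof}

\section{Highly twisted knots}\label{sec:twisted}

Twisting about an unknot of odd linking number was used in \cite[Corollary~5.1]{DJLT} to show that the injectivity radius is needed in \eqref{eqn:DJLT}. We twist about many such unknots at once, and use a branched cover to control the geometry.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $A\cup C$ be a two-component unlink. By a theorem of Myers \cite{Myers}, every knot in its exterior is homotopic there to a knot $B$ such that the link $A\cup B\cup C$ is hyperbolic. Choose $B$ with $\lk(B,A)=\lk(B,C)=1$. Let $V_\infty$ be the volume of the link complement, and let $y_\infty=|\Im(\mu_C/\lambda_C)|>0$ for the cusp of $C$.

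The $N$-fold cyclic cover of $S^3$ branched along $A$ is again $S^3$. The preimage of $B$ is a knot $\tilde B$. A disc bounded by $C$ and disjoint from $A$ lifts to $N$ disjoint discs. Their boundaries $C_1,\dots,C_N$ satisfy $\lk(C_i,\tilde B)=1$. The complement of $\tilde B\cup C_1\cup\dots\cup C_N$ covers the orbifold obtained from $S^3\setminus(B\cup C)$ by giving $A$ cone angle $2\pi/N$. By the orbifold version of the Dehn surgery theorem \cite{Thurston}, this complement is hyperbolic for large $N$, and its volume $V_N$ satisfies $V_N/N\to V_\infty$. Moreover, the cusps of the $C_i$ share the same value $y_N=|\Im(\mu_i/\lambda_i)|$, and $y_N\to y_\infty$.

Fix a large $N$. Let $K_n$ be obtained from $\tilde B$ by $-1/n$ surgery on every $C_i$, that is, by adding $n$ full twists along each disc. This is the filling described in Section~\ref{sec:proofs} for the bases $(\lambda_i,-\mu_i)$. So $K_n$ is hyperbolic for large $n$, and $\vol(K_n)\to V_N$. Each of the $N$ cores has linking number $\pm1$ with $K_n$. It has complex length $-2\pi i/(n+z_n)$, where $z_n$ converges and $\Im z_n\to-y_N$. Its length is therefore asymptotic to $2\pi y_N/n^2$.

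The lengths of all other geodesics are bounded below. Since $\delta_{K_n}\ge1$, parabolic elements move points outside the maximal cusp by at least $2\operatorname{arcsinh}(1/2)$. It follows that
\[
n^2\inj(K_n)\to\pi y_N.
\]
By Lemma~\ref{lem:modular}, each core contributes $2t(1-t)n+O(1)$ to the sum in Theorem~\ref{thm:refined}. The other geodesics contribute $O(1)$ in total, by (iii). Here the implied constants may depend on $N$, but not on $n$. So $D_{K_n}(t)=2t(1-t)Nn+O(1)$, and
\[
\lim_{n\to\infty}\frac{|D_{K_n}(t)|}{\vol(K_n)\inj(K_n)^{-1/2}}=2t(1-t)\frac{N\sqrt{\pi y_N}}{V_N}.
\]
As $N\to\infty$, the last fraction tends to $\sqrt{\pi y_\infty}/V_\infty>0$. This proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry I, II}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69; \textbf{78} (1975), 405--432.

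\bibitem{BP} R. Benedetti and C. Petronio, \emph{Lectures on hyperbolic geometry}, Springer, 1992.

\bibitem{CG} A.~J. Casson and C.~McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part 2 (1978), 39--53.

\bibitem{DJLT} A. Davies, A. Juh\'asz, M. Lackenby and N. Toma\v{s}ev, \emph{The signature and cusp geometry of hyperbolic knots}, Geom. Topol. \textbf{28} (2024), 2313--2343; arXiv:2111.15323.

\bibitem{HV} J.~J. Holt and J.~D. Vaaler, \emph{The Beurling--Selberg extremal functions for a ball in Euclidean space}, Duke Math. J. \textbf{83} (1996), 203--248.

\bibitem{LL1} F. Lin and M. Lipnowski, \emph{The Seiberg--Witten equations and the length spectrum of hyperbolic three-manifolds}, J. Amer. Math. Soc. \textbf{35} (2022), 233--293.

\bibitem{LL2} F. Lin and M. Lipnowski, \emph{Closed geodesics and Fr{\o}yshov invariants of hyperbolic three-manifolds}, arXiv:2105.04675.

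\bibitem{LL3} F. Lin and M. Lipnowski, \emph{Coexact 1-form spectral gaps of hyperbolic rational homology spheres}, arXiv:2603.02093.

\bibitem{Meyerhoff} R. Meyerhoff, \emph{A lower bound for the volume of hyperbolic 3-manifolds}, Canad. J. Math. \textbf{39} (1987), 1038--1056.

\bibitem{MN} R. Meyerhoff and W.~D. Neumann, \emph{An asymptotic formula for the eta invariants of hyperbolic 3-manifolds}, Comment. Math. Helv. \textbf{67} (1992), 28--46.

\bibitem{Millson} J.~J. Millson, \emph{Closed geodesics and the $\eta$-invariant}, Ann. of Math. \textbf{108} (1978), 1--39.

\bibitem{MS} H. Moscovici and R.~J. Stanton, \emph{Eta invariants of Dirac operators on locally symmetric manifolds}, Invent. Math. \textbf{95} (1989), 629--666.

\bibitem{Myers} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem{NZ} W.~D. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

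\bibitem{Silverman} J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\bibitem{Thurston} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{Toffoli} E. Toffoli, \emph{The Atiyah--Patodi--Singer rho invariant and signatures of links}, arXiv:2011.00525.

\bibitem{Wallach} N.~R. Wallach, \emph{On the Selberg trace formula in the case of compact quotient}, Bull. Amer. Math. Soc. \textbf{82} (1976), 171--195.

\end{thebibliography}

\end{document}
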